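# On a categorical comparison of representations of complex and $p$-adic $\mathrm{GL}_n$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deng, Huang, Xu and Zhao showed that the Chan–Wong functor from representations of $\mathrm{GL}_n(\mathbb C)$ to those of $\mathrm{GL}_m(\mathbb Q_p)$ is adjoint, on Grothendieck groups, to a pullback between Langlands parameter spaces. Their result assumes that the two halves of the infinitesimal character are far apart. We remove this hypothesis and lift the adjunction from Grothendieck groups to categories. We do the same for their comparison of translation functors with derivatives. As an application, we determine exactly when the functor is fully faithful, and show that it then preserves all Ext groups.

## 1. Introduction

Chan and Wong [CW] define an exact functor $\Gamma_{n,m}$ from Harish-Chandra modules of $\mathrm{GL}_n(\mathbb C)$ to modules over the graded Hecke algebra $\mathbb H_m$ of $\mathrm{GL}_m(\mathbb Q_p)$. Its counterpart on the Langlands dual side was found by Deng, Huang, Xu and Zhao [DHXZ]. Suppose that the infinitesimal character $(\lambda,\mu)$ satisfies
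$$\min_i\lambda_i>\max_j\mu_j+1 \tag{1.1}$$
within each coset of $\mathbb Z$. Then there is an open immersion $\imath$ of the complex parameter space into the $p$-adic one, and they prove that
$$\langle \Gamma_{n,m}X,\mathcal F\rangle_K=\langle X,\imath^*\mathcal F\rangle_K \tag{1.2}$$
for the Langlands pairings between Grothendieck groups. They also show that $\imath^*$ carries certain Lusztig inductions to push-pull functors.

This leaves two things open. First, a twist by the determinant achieves (1.1), but it changes $m$ and the functor. So (1.2) describes only part of a given $\Gamma_{n,m}$, and it reaches only special $p$-adic infinitesimal characters. Second, (1.2) is an equality of integers, and it carries no information about morphisms or extensions. We settle both points. The immersion is replaced by a correspondence that exists for every $(\lambda,\mu)$, and (1.2) becomes a natural isomorphism of vector spaces which determines $\Gamma_{n,m}$ as a functor.

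Several ingredients come from earlier work. The correspondence underlies the homomorphism from the Hall algebra to the $q$-Schur algebra [BLM, VV1, JS]. The resulting identities of Kazhdan–Lusztig polynomials are due to Zelevinsky, Suzuki and Henderson [Ze, Su, He]; see [BT, DHXZ2] for other groups. The description of each of the two categories by sheaves goes back to Soergel [So1, So2] (see also [Vu]) and to Lusztig [Lu3]. We use Whittaker reduction as in [BF]. Our computation with it is related to [BK1] and to the action of quiver Hecke algebras on the cohomology of flag varieties [KhL, We]. The new point is that, under these two descriptions, $\Gamma_{n,m}$ is the transpose of a geometric functor.

### 1.1. Main results

An infinitesimal character is a pair $(\lambda,\mu)$ of multisets of $n$ complex numbers that agree modulo $\mathbb Z$. Let $\mathcal H_{\lambda,\mu}$ be the category of finite length Harish-Chandra modules with this generalized infinitesimal character. For $a\in\mathbb C$ put
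$$d_\mu(a)=\#\{j: a-\mu_j-\tfrac12\in\mathbb Z_{\ge0}\},\qquad \varphi=\varphi_{\lambda,\mu}=d_\mu-d_\lambda,\qquad m=\sum_a\varphi(a).$$

Let $W$ be an $n$-dimensional $\mathbb C/\mathbb Z$-graded space. A *filtration of type $\mu$* is a family of subspaces $F_a\subset F_{a+1}\subset W_{a+\mathbb Z}$, for $a\in\mathbb C$, with $\dim F_a=d_\mu(a)$. The complex parameter space $\mathcal Y=\mathcal Y_{\lambda,\mu}$ is the stack of triples $(W,F',F)$ with $F'$ of type $\lambda$ and $F$ of type $\mu$.

Suppose $\varphi\ge0$. The $p$-adic parameter space $\mathcal E=\mathcal E_\varphi$ is the stack of representations of dimension $\varphi$ of the quiver with vertex set $\mathbb C$ and arrows $a\to a+1$. Let $\mathcal M_\varphi$ be the category of finite-dimensional $\mathbb H_m$-modules whose generalized central character contains each $a$ with multiplicity $\varphi(a)$.

Let $\mathcal C=\mathcal C_{\lambda,\mu}\subset\mathcal Y$ be the closed substack where $F'\subset F$. We put
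$$\mathcal Y\xleftarrow{\ i\ }\mathcal C\xrightarrow{\ q\ }\mathcal E,\qquad q(W,F',F)=F/F',\qquad \Phi=i_*q^*.$$
Under (1.1) we have $\mathcal C=\mathcal Y$ and $\Phi=\imath^*$.

Write $\mathrm{Sem}(\mathcal X)$ for the category of even semisimple complexes on a stack $\mathcal X$, with morphisms of all degrees (§1.4). Write $\mathrm{vect}$ for the category of finite-dimensional vector spaces. We call a bilinear functor $\langle-,-\rangle:\mathcal A\times\mathrm{Sem}(\mathcal X)^{\rm op}\to\mathrm{vect}$ a *perfect pairing* if it identifies $\mathcal A$ with the category of linear functors $\mathrm{Sem}(\mathcal X)^{\rm op}\to\mathrm{vect}$.

In §2.3 and §3.3 we define perfect pairings of $\mathcal M_\varphi$ with $\mathrm{Sem}(\mathcal E)$ and of $\mathcal H_{\lambda,\mu}$ with $\mathrm{Sem}(\mathcal Y)$. Neither definition refers to the other group. Taking dimensions gives the Langlands pairings.

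**Theorem 1.1.** *Let $(\lambda,\mu)$ be any infinitesimal character. The functor $\Gamma_{n,m'}$ vanishes on $\mathcal H_{\lambda,\mu}$ unless $\varphi\ge0$ and $m'=m$. In that case $\Gamma=\Gamma_{n,m}$ maps $\mathcal H_{\lambda,\mu}$ to $\mathcal M_\varphi$, and there is an isomorphism*
$$\langle\Gamma X,\mathcal F\rangle\cong\langle X,\Phi\mathcal F\rangle,$$
*natural in $X\in\mathcal H_{\lambda,\mu}$ and $\mathcal F\in\mathrm{Sem}(\mathcal E)$. In particular, (1.2) holds for all $\mathcal F\in D^b(\mathcal E)$ with $\Phi$ in place of $\imath^*$.*

Next, write $\circ$ for Lusztig's induction and $*$ for convolution. In §4 we attach a derivative functor $D_{\mathcal G}$ to each even semisimple complex $\mathcal G$ on the $p$-adic side, and a projective functor $T_{\mathcal K}$ to each such complex $\mathcal K$ on the complex side.

**Theorem 1.2.** *Let $(\lambda,\nu)$ and $(\nu,\mu)$ be infinitesimal characters with $\psi'=\varphi_{\lambda,\nu}\ge0$ and $\psi=\varphi_{\nu,\mu}\ge0$. There are natural isomorphisms:*

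1. *$\Phi(\mathcal G\circ\mathcal F)\cong\Phi\mathcal G*\Phi\mathcal F$ for $\mathcal G\in D^b(\mathcal E_{\psi'})$ and $\mathcal F\in D^b(\mathcal E_\psi)$;*
2. *$\langle D_{\mathcal G}M,\mathcal F\rangle\cong\langle M,\mathcal G\circ\mathcal F\rangle$ and $\langle T_{\mathcal K}X,\mathcal K'\rangle\cong\langle X,\mathcal K*\mathcal K'\rangle$ for even semisimple complexes;*
3. *$D_{\mathcal G}\,\Gamma\cong\Gamma\, T_{\Phi\mathcal G}$ as functors $\mathcal H_{\lambda,\mu}\to\mathcal M_\psi$, for $\mathcal G\in\mathrm{Sem}(\mathcal E_{\psi'})$.*

The two commutative squares of [DHXZ] come from the case where $\psi'$ is supported at one point, $\mathcal G$ is constant, and $(\lambda,\mu)$ and $(\nu,\mu)$ satisfy (1.1); see §4.3. Part (3) refines [CW, Theorem 1.2].

### 1.2. Application: extensions

**Theorem 1.3.** *Suppose $\varphi\ge0$.*

1. *The induced functor $\mathcal H_{\lambda,\mu}/\ker\Gamma\to\mathcal M_\varphi$ is full if and only if $\lambda_i\ne\mu_j$ for all $i,j$. In that case it is an equivalence onto a Serre subcategory, and it preserves all Ext groups.*
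2. *$\Gamma$ is fully faithful on $\mathcal H_{\lambda,\mu}$ if and only if*
$$\lambda_i-\mu_j\notin\mathbb Z_{\le0}\quad\text{for all }i,j. \tag{1.3}$$
*In that case $\mathrm{Ext}^d_{(\mathfrak g,K)}(X,X')\cong\mathrm{Ext}^d_{\mathbb H_m}(\Gamma X,\Gamma X')$ for all $d$ and all $X,X'\in\mathcal H_{\lambda,\mu}$.*
3. *If $\lambda=\mu+(1,\dots,1)$, then $\Gamma$ is essentially surjective. Hence every finite-dimensional $\mathbb H_n$-module lies in the image of $\Gamma_{n,n}$.*

The closest earlier result is Fujita's fully faithful embedding of a block of deformed category $\mathcal O$ by the Arakawa–Suzuki functor [Fu]. As an example, we compute the self-extensions of Iwahori-spherical Speh representations; compare the question in [Qa, Remark 5.2].

### 1.3. Outline of the paper

Section 2 sets up the two sides separately. Section 3 studies the correspondence and proves Theorem 1.1. The main step identifies the Whittaker vectors of tensor space with the cohomology of a tower of projective bundles. Sections 4 and 5 prove Theorems 1.2 and 1.3.

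### 1.4. General notations

Sheaves have complex coefficients. Each of $\mathcal Y,\mathcal C,\mathcal E$ is a quotient of a variety by a connected group, with finitely many orbits and connected stabilizers. For a point $\xi$, we normalize $IC_\xi$ so that its restriction to $\xi$ is $\mathbb C$ in degree $0$. On $\mathcal Y$ and $\mathcal E$ its stalks lie in even degrees [KL, Ze]. By Verdier duality, so do its costalks. Put
$$\mathrm{Hom}^\bullet(\mathcal F,\mathcal G)=\prod_d\mathrm{Hom}(\mathcal F,\mathcal G[d]),\qquad H^\bullet(\mathcal F)=\mathrm{Hom}^\bullet(\mathbb C,\mathcal F).$$
These are completions of finitely generated graded modules over the equivariant cohomology of a point.

The objects of $\mathrm{Sem}$ are finite sums of even shifts of the $IC_\xi$, and its morphism spaces are the $\mathrm{Hom}^\bullet$. Each $\mathrm{End}^\bullet(IC_\xi)$ is local, so idempotents split in $\mathrm{Sem}$.

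A *generator* of an additive category is an object $L$ such that every object is a summand of some $L^{\oplus k}$. Evaluation at $L$ identifies contravariant linear functors to $\mathrm{vect}$ with finite-dimensional right $\mathrm{End}(L)$-modules.

We use the usual parity argument [JMW]. Suppose $\mathcal F$ has even stalks and $\mathcal G$ has even costalks. Let $\mathcal U$ be an open substack and $j:\xi\to\mathcal U$ a closed point. The space $B\mathrm{Aut}(\xi)$ is simply connected and has no odd cohomology, so $j^*\mathcal F$ and $j^!\mathcal G$ are sums of even shifts of $\mathbb C$. By induction on the number of points, all odd terms of the localization sequence vanish. It therefore reduces to
$$0\to\mathrm{Hom}^\bullet(j^*\mathcal F,j^!\mathcal G)\to\mathrm{Hom}^\bullet_{\mathcal U}(\mathcal F,\mathcal G)\to\mathrm{Hom}^\bullet_{\mathcal U\setminus\xi}(\mathcal F,\mathcal G)\to0. \tag{1.4}$$
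In particular, objects of $\mathrm{Sem}$ have even hypercohomology. Conversely, a sum of shifts of the $IC_\xi$ with even hypercohomology lies in $\mathrm{Sem}$, because $H^0(IC_\xi)\ne0$.

## 2. Preliminaries

### 2.1. Local Langlands correspondence for $\mathrm{GL}_n(\mathbb C)$

Let $G=\mathrm{GL}_n$, with standard representation $V$ and standard basis $v_1,\dots,v_n$. Let $U=U(\mathfrak{gl}_n)$, with center $Z$. Let $f(u)\in Z[u]$ be the polynomial whose value at each infinitesimal character $\mu$ is $\prod_j(u-\mu_j-\frac12)$. Its $n$ lower coefficients freely generate $Z$. Write $Z_\mu$ for the completion of $Z$ at $\mu$, and put $U_\mu=U\otimes_ZZ_\mu$. Let $\mathfrak a\subset Z\otimes Z$ be the maximal ideal of $(\lambda,\mu)$, and let $S$ be the completion at $\mathfrak a$.

We have $\mathcal Y=[P_\lambda\backslash G'/P_\mu]$, where $G'$ is the group of graded automorphisms of $W$, and $P_\lambda,P_\mu$ are stabilizers of filtrations. This is the Adams–Barbasch–Vogan space, normalized by the involution $\tau\times\tau$ of [DHXZ, §3.3].

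Two filtrations have a common adapted basis. So a point $\xi$ of $\mathcal Y$ is a multiset of pairs $(\lambda_j,\mu_{w(j)})$ with integral differences. Let $X_\xi$ be the principal series induced from the characters $z^{\lambda_j}\bar z^{\mu_{w(j)}}$. Its Langlands subquotient $\bar X_\xi$ contains the $K$-type of extremal weight $(\lambda_j-\mu_{w(j)})_j$. The Langlands pairing is defined by the first formula below, and the second is the Kazhdan–Lusztig theorem [ABV; DHXZ, §2.1]:
$$\langle X_\xi,\mathcal F\rangle_K=\chi(\mathcal F_\xi),\qquad\langle\bar X_\xi,IC_\eta\rangle_K=\delta_{\xi\eta}. \tag{2.1}$$
Here $\chi(\mathcal F_\xi)$ is the Euler characteristic of the stalk.

For a family $F$ of filtrations put
$$f_F(u)=\prod_a\prod_t(u-a-t),$$
where $t$ runs over the Chern roots of $\mathrm{gr}_aF=F_a/F_{a-1}$. The map $\mathbb C^n/\mathrm{Stab}(\mu)\to\mathbb C^n/S_n$ is étale at $\mu$. Hence $f\mapsto f_F$ identifies $Z_\mu$ with $H^\bullet(BP_\mu)$. Using $F'$ and $F$, we identify $S$ with $H^\bullet(BP_\lambda\times BP_\mu)$.

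**Lemma 2.1.** *The functor $H^\bullet$ from $\mathrm{Sem}(\mathcal Y)$ to $S$-modules is fully faithful.*

*Proof.* When both parabolics are Borel subgroups, this is the completion of Soergel's theorem [So2, Proposition 2]; see also [Ac, §7.6].

In general, let $\pi$ be the bundle over $\mathcal Y$ of refinements of $F'$ and $F$ to complete flags. Let $\tilde S$ be the corresponding ring, which is finite free over $S$. By Leray–Hirsch,
$$\mathrm{Hom}^\bullet(\pi^*\mathcal F,\pi^*\mathcal G)=\tilde S\otimes_S\mathrm{Hom}^\bullet(\mathcal F,\mathcal G),$$
and likewise for $H^\bullet$. So the map $\mathrm{Hom}^\bullet(\mathcal F,\mathcal G)\to\mathrm{Hom}_S(H^\bullet\mathcal F,H^\bullet\mathcal G)$ becomes bijective after a faithfully flat base change. ∎

### 2.2. Projective bimodules and Whittaker vectors

Following [CW], write $\mathfrak g=\mathfrak{gl}_n\oplus\mathfrak{gl}_n$, $K=\mathrm U(n)$ and $\mathfrak k=\{(A,-A^t)\}$. We regard a $(\mathfrak g,K)$-module as a $U$-bimodule by $Ax=(A,0)x$ and $xA=(0,A^t)x$. The adjoint action integrates to $G$.

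For a finite-dimensional algebraic representation $E$ of $G$, give $E\otimes U$ the diagonal left action and the obvious right action. Its endomorphism ring is finite over each copy of $Z$ [Ko1]. Hence
$$B(E)=(E\otimes U)\otimes_{Z\otimes Z}S$$
is a summand of $E\otimes U_\mu$, cut out by the left action of $Z$. It is also a summand of $U_\lambda\otimes_U(E\otimes U)$, cut out by the right action.

Let $\mathrm{Proj}_{\lambda,\mu}$ be the category of $U_\lambda$-$U_\mu$-bimodules that are summands of some $B(E)$. For $X$ in $\mathcal H_{\lambda,\mu}$ or $\mathrm{Proj}_{\lambda,\mu}$ we have $\mathrm{Hom}(B(E),X)=\mathrm{Hom}_G(E,X)$. The next lemma is standard [BG].

**Lemma 2.2.** *Suppose $\mathrm{Hom}_G(E,\bar X_\xi)\ne0$ for all $\xi\in\mathcal Y$. Then $B=B(E)$ is a generator of $\mathrm{Proj}_{\lambda,\mu}$. Moreover, $\mathrm{Hom}(B,-)$ identifies $\mathcal H_{\lambda,\mu}$ with finite-dimensional right $\mathrm{End}(B)$-modules.*

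*Proof.* The bimodule $B/\mathfrak a^rB$ has finite length. It is a projective generator of the subcategory killed by $\mathfrak a^r$, and its endomorphism ring is $\mathrm{End}(B)/\mathfrak a^r\mathrm{End}(B)$. Taking the union over $r$ gives the equivalence.

For $B'=B(E')$, choose a split surjection $(B/\mathfrak aB)^{\oplus k}\to B'/\mathfrak aB'$. Lift it and its splitting to maps $g:B^{\oplus k}\to B'$ and $h:B'\to B^{\oplus k}$. Then $gh\in1+\mathfrak a\,\mathrm{End}(B')$ is invertible. ∎

Let $\mathfrak n$ be the algebra of strictly upper triangular matrices, with the character $\theta(E_{ki})=\delta_{i,k+1}$. Write $\mathrm{Wh}(N)$ for the $\theta$-eigenspace of a $U$-module $N$, and put $Q=U\otimes_{U(\mathfrak n)}\mathbb C_\theta$. We use the following results of Kostant [Ko2]; see also [Sk].

- $Q$ is a faithful $U$-module, and $\mathrm{Wh}(Q)$ is the free $Z$-module on $1\in Q$.
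- $\mathrm{Wh}$ is an equivalence from $U$-modules on which each $A-\theta(A)$, $A\in\mathfrak n$, is locally nilpotent to $Z$-modules. Its inverse is $Q\otimes_Z-$.

For a bimodule $B$ put $\kappa B=\mathrm{Wh}(B\otimes_UQ)$.

**Lemma 2.3.** *The functor $\kappa$ from $\mathrm{Proj}_{\lambda,\mu}$ to $S$-modules is faithful. If $B\in\mathrm{Proj}_{\lambda,\nu}$ and $B'\in\mathrm{Proj}_{\nu,\mu}$, then $B\otimes_{U_\nu}B'\in\mathrm{Proj}_{\lambda,\mu}$, and naturally*
$$\kappa(B\otimes_{U_\nu}B')\cong\kappa B\otimes_{Z_\nu}\kappa B'.$$

*Proof.* A map $E\otimes U\to E'\otimes U$ is a matrix over $U$. If $\kappa$ kills it, then it vanishes on $E\otimes Q$, which is generated by Whittaker vectors. It is then zero, since $Q$ is faithful. Filtering $E$ by $\mathfrak n$-submodules shows that $\kappa(E\otimes U)$ is finite over $Z$. So faithfulness survives the flat base change to $S$.

The product $B\otimes_{U_\nu}B'$ is a summand of the $\lambda$-component of some $E\otimes E'\otimes U_\mu$. Finally,
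$$B\otimes_{U_\nu}B'\otimes_UQ\cong(B\otimes_UQ)\otimes_{Z_\nu}\kappa B'\cong Q\otimes_Z\kappa B\otimes_{Z_\nu}\kappa B'.\qquad∎$$

### 2.3. Local Langlands correspondence for $\mathrm{GL}_m(\mathbb Q_p)$

The algebra $\mathbb H_m$ is generated by $\mathbb C[S_m]$ and $\mathbb C[y]=\mathbb C[y_1,\dots,y_m]$. The relations are $s_ly_l-y_{l+1}s_l=1$ and $s_ly_k=y_ks_l$ for $k\ne l,l+1$. We identify left and right modules by the anti-involution fixing all $s_l$ and $y_l$. By [Bo, Lu1], the finite length representations of $\mathrm{GL}_m(\mathbb Q_p)$ with a given unramified infinitesimal character form a category equivalent to some $\mathcal M_\varphi$.

The points of $\mathcal E$ are the multisegments $\mathfrak m$ of weight $\varphi$. The standard module $X_{\mathfrak m}$ is induced from the characters with $s_l=-1$ and $y=(a,a+1,\dots,b)$, one for each segment $[a,b]$. Formulas (2.1) hold here as well [CG; DHXZ, §2.3].

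Let $\mathbf i\in\mathbb C^m$ have content $\varphi$. Let $\tilde{\mathcal E}_{\mathbf i}$ be the stack of composition series $M=M^0\supset\dots\supset M^m=0$ in which $M^{l-1}/M^l$ is a line at the vertex $i_l$. Write $x_l$ for the first Chern class of this line. Let $\mathcal L_{\mathbf i}$ be the pushforward of $\mathbb C$ along the proper map $\tilde{\mathcal E}_{\mathbf i}\to\mathcal E$. Put
$$\mathcal L=\mathcal L_\varphi=\bigoplus_{\mathbf i}\mathcal L_{\mathbf i},\qquad R=\mathrm{End}^\bullet(\mathcal L),\qquad \mathrm{Pol}=H^\bullet(\mathcal L)=\prod_{\mathbf i}\mathbb C[[x_1,\dots,x_m]]e_{\mathbf i}.$$
Then $\mathcal L$ is a generator of $\mathrm{Sem}(\mathcal E)$ [Lu2].

Let $\sigma_l$ be the automorphism of $\mathrm{Pol}$ that exchanges $l$ and $l+1$ in both $x$ and $\mathbf i$. By Varagnolo–Vasserot [VV2], whose flags are numbered in the opposite order, $R$ acts faithfully on $\mathrm{Pol}$. Its image is generated by multiplications and by the operators
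$$\tau_le_{\mathbf i}=\begin{cases}(x_l-x_{l+1})^{-1}(1-\sigma_l)e_{\mathbf i}&\text{if } i_l=i_{l+1},\\ (x_l-x_{l+1})\sigma_le_{\mathbf i}&\text{if } i_l=i_{l+1}+1,\\ \sigma_le_{\mathbf i}&\text{otherwise.}\end{cases}$$

On the other hand, $\mathbb H_m$ acts faithfully on $\mathbb C[y]=\mathbb H_m\otimes_{\mathbb C[S_m]}\mathrm{sgn}$, with
$$s_l+1=(\alpha+1)\alpha^{-1}(1-\sigma_l),\qquad\alpha=y_l-y_{l+1}.$$
Complete at the central character $\varphi$. The substitution $y_le_{\mathbf i}=(i_l+x_l)e_{\mathbf i}$ identifies the completion of $\mathbb C[y]$ with $\mathrm{Pol}$. By flatness, the completed algebra $\hat{\mathbb H}_\varphi$ acts faithfully on it. The next lemma is the isomorphism of [BK2, Ro] in our conventions.

**Lemma 2.4.** *The algebras $\hat{\mathbb H}_\varphi$ and $R$ have the same image in $\mathrm{End}(\mathrm{Pol})$.*

*Proof.* Both images contain all multiplications. If $i_l=i_{l+1}$, then $(s_l+1)e_{\mathbf i}$ is a unit times $\tau_le_{\mathbf i}$. Otherwise $\alpha$ is invertible on the two components involved, and
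$$(s_l-\alpha^{-1})e_{\mathbf i}=-\alpha^{-1}(\alpha+1)\sigma_le_{\mathbf i}.$$
On the target component, $\alpha+1=i_{l+1}-i_l+1+x_l-x_{l+1}$. So this operator is again a unit times $\tau_le_{\mathbf i}$. ∎

We identify $\hat{\mathbb H}_\varphi$ with $R$ and define
$$\langle M,\mathcal F\rangle=M\otimes_R\mathrm{Hom}^\bullet(\mathcal F,\mathcal L).$$

**Proposition 2.5.** *This pairing is perfect, and $\dim\langle M,\mathcal F\rangle=\langle M,\mathcal F\rangle_K$.*

*Proof.* It is perfect because $\mathcal L$ is a generator. We have $\langle M,\mathcal L_{\mathbf i}\rangle=Me_{\mathbf i}$. The formal characters of the simple modules are linearly independent [Kl, Theorem 5.3.1], so the classes of the $\mathcal L_{\mathbf i}$ span $KD^b(\mathcal E)\otimes\mathbb Q$. It therefore suffices to take $M=X_{\mathfrak m}$ and $\mathcal F=\mathcal L_{\mathbf i}$.

The dimension of $X_{\mathfrak m}e_{\mathbf i}$ is the number of ways of shuffling the words $(a,\dots,b)$ of $\mathfrak m$ into $\mathbf i$. These shuffles index the composition series of type $\mathbf i$ fixed by the torus that scales the summands of the quiver representation $\mathfrak m$. So their number is $\chi((\mathcal L_{\mathbf i})_{\mathfrak m})$. ∎

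## 3. Comparisons of Langlands parameter spaces

### 3.1. Geometric comparison

A point $\xi$ lies in $\mathcal C$ if and only if $b-c\ge0$ for each of its pairs $(b,c)$. In that case
$$q(\xi)=\sum_{(b,c)\in\xi}[c+\tfrac12,b-\tfrac12],$$
where the pairs $(b,b)$ contribute nothing. The stack $\mathcal C$ is nonempty exactly when $\varphi\ge0$: one can then take $F'$ and $F$ from the same complete flags.

**Proposition 3.1.** *The map $q$ is smooth and injective on points. We have $\Phi IC_{q(\xi)}=IC_\xi$. If $\mathfrak m$ is outside the open image $\mathcal O$ of $q$, then $\Phi IC_{\mathfrak m}=0$.*

*Proof.* A filtration is itself a representation of the quiver. The stack $\mathcal C$ classifies surjections $F\to M$ with $F$ of type $\mu$ and $M\in\mathcal E$, since the kernel automatically has type $\lambda$. Fix $F$ and an adapted basis. Then $\mathrm{Hom}(F,M)=\bigoplus_jM_{\mu_j+1/2}$. Thus $\mathcal C$ is the quotient by $P_\mu$ of an open substack of a vector bundle over $\mathcal E$, and $q$ is smooth.

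The multisegment $q(\xi)$ determines the pairs of $\xi$ with $b\ne c$, and $\mu$ determines the remaining ones. So $q$ is injective on points. Smooth pullback and closed pushforward preserve intersection complexes, which gives the formulas. ∎

Under (1.1), $\mathcal O$ is the full rank part of [DHXZ, §3.1]. The inverse of $q$ sends a representation to its middle space, filtered by images and by kernels. This is the construction given there, so $q=\imath$.

Put $R_{\mathcal U}=\mathrm{End}^\bullet(\mathcal L|_{\mathcal U})$ for open $\mathcal U\subset\mathcal E$, and $R_{\mathcal C}=\mathrm{End}^\bullet(q^*\mathcal L)=\mathrm{End}^\bullet(\Phi\mathcal L)$. The functor $\Phi$ induces homomorphisms
$$R\to R_{\mathcal O}\to R_{\mathcal C}. \tag{3.1}$$

**Proposition 3.2.** *The first map in (3.1) is surjective, and the second is injective. The second is bijective if and only if $\lambda$ and $\mu$ have no common entry.*

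*Proof.* The first claim follows from (1.4). Since $q$ is smooth, $q^*$ commutes with $j^*$ and $j^!$. It therefore maps the sequences (1.4) on $\mathcal O$ to those on $\mathcal C$. On the left-hand terms it is a sum of copies of
$$H^\bullet(B\mathrm{Aut}(q\xi))\to H^\bullet(B\mathrm{Aut}(\xi)). \tag{3.2}$$
At least one copy occurs, because a shift of $IC_{q\xi}$ is a summand of $\mathcal L$.

A Levi factor of $\mathrm{Aut}(\xi)$ is $\prod\mathrm{GL}_{e(b,c)}$, where $e(b,c)$ is the multiplicity of $(b,c)$ in $\xi$. The map on Levi factors is the projection that omits the factors with $b=c$. So (3.2) is injective, and it is bijective exactly when $\xi$ has no pair $(b,b)$. By the snake lemma, $R_{\mathcal O}\to R_{\mathcal C}$ is injective, and it is bijective exactly when no point of $\mathcal C$ has such a pair.

Such a pair requires a common entry. Conversely, deleting a common entry $b$ from $\lambda$ and $\mu$ does not change $\varphi$. The smaller correspondence then has a point, and we may add $(b,b)$ to it. ∎

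### 3.2. Algebraic comparison

Let $(A,A')\in\mathfrak g$ act on $\bar V=\mathbb C^n$ by $A'$. Chan and Wong define $\Gamma_{n,m}X=(X\otimes\bar V^{\otimes m})^K$, with
$$s_l=-\Omega_{l,l+1},\qquad y_l=\frac n2+\sum_{0\le k<l}\Omega_{k,l}. \tag{3.3}$$
Here $\Omega=\sum E_{ij}\otimes E_{ji}$ acts through the second copy of $\mathfrak{gl}_n$, and $X$ is factor $0$.

For any $U$-module $N$, the same formulas define an action on $V^{\otimes m}\otimes N$, with the factors numbered from the right [AS]. In particular, $\mathbb H_m$ acts on the bimodule $V^{\otimes m}\otimes U$.

**Lemma 3.3.** *For $X\in\mathcal H_{\lambda,\mu}$ there is a natural isomorphism $\Gamma_{n,m}X\cong\mathrm{Hom}(B(V^{\otimes m}),X)$, under which $s_l$ and $y_l$ act by precomposition.*

*Proof.* The $K$-module $\bar V$ is dual to $V$. So we may send a map $\phi$ to $\sum_I\phi(v_I\otimes1)\otimes v_I$, where $v_I$ runs over the standard basis tensors. This respects the flips $\Omega_{k,l}$ with $k>0$. Applying $\Omega_{0,l}$ gives
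$$\sum\phi(v_I\otimes1)E_{ji}\otimes E_{ji}^{(l)}v_I=\sum\phi(E^{(l)}_{ij}v_I\otimes E_{ji})\otimes v_I,$$
which is the tensor attached to $\phi\,\Omega_{0,l}$. ∎

Define commutative rings $A_l$ and monic polynomials $f_l\in A_l[u]$ by $A_0=Z$, $f_0=f$ and
$$A_l=A_{l-1}[y_l]/(f_{l-1}(y_l)),\qquad f_l(u)=f_{l-1}(u)\,\frac{u-y_l-1}{u-y_l}. \tag{3.4}$$

**Proposition 3.4.** *The space $\kappa(V^{\otimes m}\otimes U)$ is a free $A_m$-module on $w=v_1^{\otimes m}\otimes1$. The right action of $Z$ is that of $A_0$, and the left action is given by $f\mapsto f_m$. The map $\mathbb C[y]\to A_mw$, $g\mapsto gw$, is $\mathbb H_m$-linear.*

*Proof.* Let $N$ be a $U$-module, and let $y=\Omega+\frac n2$ act on $V\otimes N$. With $\Delta$ the coproduct, we have
$$(u-y)\,\Delta f(u)=(u-y-1)(1\otimes f(u)). \tag{3.5}$$
It suffices to check this on generic Verma modules, since their annihilators intersect in zero. For such a module, with infinitesimal character $\mu$, the tensor product is a sum of Verma modules with infinitesimal characters $\mu+\varepsilon_j$. The Casimir element shows that $y=\mu_j+\frac12$ on the $j$-th summand, and (3.5) follows.

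Setting $u=y$ gives $(1\otimes f)(y)=0$. By induction, $A_m$ acts on $V^{\otimes m}\otimes Q$, and the diagonal action of $f$ is $f_m$.

Next we show that
$$\mathrm{Wh}(N)^{\oplus n}\to\mathrm{Wh}(V\otimes N),\qquad(p_a)\mapsto\sum_{a=0}^{n-1}y^a(v_1\otimes p_a) \tag{3.6}$$
is bijective. Let $t=\sum_{k\le j}v_k\otimes t_k$ be a Whittaker vector, and put $t_i=0$ for $i>j$. The Whittaker condition reads
$$(E_{ki}-\theta(E_{ki}))\,t_l=-\delta_{kl}\,t_i\qquad(k<i).$$
Hence $t_j\in\mathrm{Wh}(N)$, and $E_{ki}t_k=\delta_{i,k+1}t_k$ whenever $k\le j<i$.

The coefficient of $v_i$ in $\Omega t$ is $\sum_kE_{ki}t_k$. It therefore equals $t_j$ for $i=j+1$ and vanishes for $i>j+1$. So $y^a(v_1\otimes p)$ has leading term $v_{a+1}\otimes p$, and (3.6) is bijective by triangularity.

By induction, the vectors $y_1^{a_1}\cdots y_m^{a_m}w$ with $0\le a_l<n$ form a $Z$-basis. The same monomials form a $Z$-basis of $A_m$. The last assertion holds because $s_lw=-w$. ∎

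### 3.3. Compatibility of two approaches

The rings (3.4) also arise from the correspondence. For $\mathbf i\in\mathbb C^m$, let $\tilde{\mathcal C}_{\mathbf i}$ be the stack of chains of filtrations $F^0\supset\dots\supset F^m$, where $F^0$ has type $\mu$ and $F^{l-1}/F^l$ is a line at $i_l$. Let $x_l$ be the first Chern class of this line.

**Lemma 3.5.** *For every $m\geq 0$ there is an isomorphism of $Z_\mu$-algebras*
$$A_m\otimes_ZZ_\mu\cong\prod_{\mathbf i\in\mathbb C^m}H^\bullet(\tilde{\mathcal C}_{\mathbf i}),\qquad y_l\mapsto i_l+x_l,\quad f_l\mapsto f_{F^l}.$$

*Proof.* The case $m=0$ is in §2.1. Suppose the claim holds for $m-1$, and fix $\mathbf i\in\mathbb C^{m-1}$. The stack $\tilde{\mathcal C}_{(\mathbf i,a)}$ is the bundle of hyperplanes in $\mathrm{gr}_aF^{m-1}$. Its cohomology is
$$H^\bullet(\tilde{\mathcal C}_{\mathbf i})[x_m]\Big/\prod_t(x_m-t),$$
where $t$ runs over the Chern roots of $\mathrm{gr}_aF^{m-1}$. The factors $\prod_t(u-a-t)$ of $f_{F^{m-1}}$ are pairwise comaximal. So the Chinese remainder theorem gives the isomorphism.

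In passing to $F^m$, the Chern root $x_m$ moves from $\mathrm{gr}_a$ to $\mathrm{gr}_{a+1}$. This is the recursion (3.4). ∎

**Proposition 3.6.** *We have $B(V^{\otimes m'})=0$ unless $\varphi\ge0$ and $m'=m$. In that case there is an isomorphism*
$$\kappa B(V^{\otimes m})\cong H^\bullet(\Phi\mathcal L)$$
*which is linear over $S$ and over $\mathbb H_m$. On the right, $\mathbb H_m$ acts through (3.1).*

*Proof.* By Proposition 3.4 and Lemma 3.5, $\kappa B(V^{\otimes m'})$ is the product of those $H^\bullet(\tilde{\mathcal C}_{\mathbf i})$ for which $F^{m'}$ has type $\lambda$. This condition says that $\mathbf i$ has content $\varphi$. Since $\kappa$ is faithful, the first claim follows.

For such $\mathbf i$ we have $\tilde{\mathcal C}_{\mathbf i}=\mathcal C\times_{\mathcal E}\tilde{\mathcal E}_{\mathbf i}$. Proper base change identifies the product with $H^\bullet(\Phi\mathcal L)$. The identification is $S$-linear, because $f_m\mapsto f_{F'}$ and $f_0\mapsto f_F$.

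It carries the map $g\mapsto gw$ to the composite
$$\mathbb C[y]\to\mathrm{Pol}=H^\bullet(\mathcal L)\xrightarrow{\ q^*\ }H^\bullet(\Phi\mathcal L).$$
The map $g\mapsto gw$ is $\mathbb H_m$-linear by Proposition 3.4. The composite is $\mathbb H_m$-linear by Lemma 2.4 and the naturality of pullback. Their images generate over $Z_\mu$, and both actions of $\mathbb H_m$ commute with $Z_\mu$. Hence the two actions agree. ∎

We can now derive Soergel's description of $\mathcal H_{\lambda,\mu}$ in the exact form we need.

**Proposition 3.7.** *For every $(\lambda,\mu)$, the functor $\kappa$ is fully faithful on $\mathrm{Proj}_{\lambda,\mu}$. Its essential image is that of $H^\bullet$ on $\mathrm{Sem}(\mathcal Y)$.*

*Proof.* Tensoring with $\det^k$ on the left replaces $\lambda$ by $\lambda+k$, and so does reindexing $F'$. These operations leave the spaces $\kappa B$ and $H^\bullet\mathcal F$ unchanged. Both replace the left action of $f(u)$ by that of $f(u-k)$. So we may assume (1.3).

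Then $\mathcal C=\mathcal Y$, and $\Phi\mathcal L$ is a generator by Proposition 3.1. Each $\bar X_\xi$ has a $K$-type whose extremal weight has nonnegative entries with sum $m$. That $K$-type occurs in $V^{\otimes m}$. So $B=B(V^{\otimes m})$ is a generator by Lemma 2.2. By Lemmas 2.1 and 2.3 and Proposition 3.6, it remains to prove that the inclusion
$$\mathrm{End}(B)\subset\mathrm{End}_S(\kappa B)=R_{\mathcal C}$$
is an equality.

The left side is an $S$-submodule containing the image of $\mathbb H_m$. The algebra $\mathbb H_m$ is dense in $R$ for the topology given by degrees, and $R\to R_{\mathcal C}$ is onto by Proposition 3.2. Every element of $R_{\mathcal C}$ supported in sufficiently high degrees lies in $\mathfrak aR_{\mathcal C}$. Therefore $\mathrm{End}(B)+\mathfrak aR_{\mathcal C}=R_{\mathcal C}$, and Nakayama's lemma finishes the proof. ∎

We obtain an equivalence $\mathcal K\mapsto B_{\mathcal K}$ from $\mathrm{Sem}(\mathcal Y)$ to $\mathrm{Proj}_{\lambda,\mu}$, characterized by $\kappa B_{\mathcal K}\cong H^\bullet\mathcal K$. Define
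$$\langle X,\mathcal K\rangle=\mathrm{Hom}(B_{\mathcal K},X).$$
This pairing is perfect by Lemma 2.2. It is invariant under the twists used above.

*Proof of Theorem 1.1.* The vanishing follows from Lemma 3.3 and Proposition 3.6. Suppose $\varphi\ge0$. Propositions 3.6 and 3.7 give an $\mathbb H_m$-equivariant isomorphism
$$B_{\Phi\mathcal L}\cong B(V^{\otimes m}). \tag{3.7}$$
Hence $\langle X,\Phi\mathcal L\rangle\cong\Gamma X$ as $\mathbb H_m$-modules, naturally in $X$. The left side is a finite-dimensional $R$-module. So $\Gamma X\in\mathcal M_\varphi$, and
$$\langle X,\Phi\mathcal L\rangle\cong\langle\Gamma X,\mathcal L\rangle$$
as right $R$-modules. Since $\mathcal L$ is a generator, this extends uniquely to all of $\mathrm{Sem}(\mathcal E)$.

It remains to check that $\dim\langle X,\mathcal K\rangle=\langle X,\mathcal K\rangle_K$. Both sides are invariant under twisting, so assume (1.3). Then $[\Gamma X_\xi]=[X_{q\xi}]$ by [CW, Theorem 6.4]. Propositions 2.5 and 3.1 give
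$$\dim\langle X_\xi,IC_\eta\rangle=\dim\langle X_{q\xi},IC_{q\eta}\rangle=\chi((IC_{q\eta})_{q\xi})=\chi((IC_\eta)_\xi).$$
The last sentence of the theorem follows, since the $IC_{\mathfrak m}$ form a basis of $KD^b(\mathcal E)$. ∎

## 4. Comparison between Lusztig's inductions and convolutions

We keep the notation of Theorem 1.2, so that $\varphi=\psi+\psi'$.

### 4.1. Lusztig's induction and Jacquet restriction

Consider the stack of pairs $M'\subset M$ of quiver representations of dimensions $\psi'$ and $\varphi$. Let $p$ send such a pair to $M$, and let $\beta$ send it to $(M',M/M')$. Lusztig's induction is
$$\mathcal G\circ\mathcal F=p_*\beta^*(\mathcal G\boxtimes\mathcal F).$$
We have $\mathcal L_{\mathbf j}\circ\mathcal L_{\mathbf i}=\mathcal L_{(\mathbf i,\mathbf j)}$, so induction preserves $\mathrm{Sem}$.

For $M\in\mathcal M_\varphi$ put $M_{\psi,\psi'}=\bigoplus Me_{(\mathbf i,\mathbf j)}$, where $\mathbf i$ has content $\psi$ and $\mathbf j$ has content $\psi'$. This is a summand of the restriction of $M$ to $\mathbb H_{|\psi|}\otimes\mathbb H_{|\psi'|}$. Pairing in the second factor, we define
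$$D_{\mathcal G}M=\langle M_{\psi,\psi'},\mathcal G\rangle\in\mathcal M_\psi.$$

**Lemma 4.1.** *There is a natural isomorphism $\langle D_{\mathcal G}M,\mathcal F\rangle\cong\langle M,\mathcal G\circ\mathcal F\rangle$.*

*Proof.* On the generators $\mathcal L_{\psi'}$ and $\mathcal L_\psi$, both sides equal $M_{\psi,\psi'}$. We must compare the actions of their endomorphisms.

The map $\beta$ is a vector bundle modulo a unipotent group. Hence $H^\bullet(\mathcal G\circ\mathcal F)$ is naturally the completed tensor product of $H^\bullet\mathcal F$ and $H^\bullet\mathcal G$. So, through $\circ$, the two Hecke algebras act on $H^\bullet(\mathcal L_{\psi'}\circ\mathcal L_\psi)\subset\mathrm{Pol}$ by their polynomial representations in the two groups of variables. Their standard embeddings in $\mathbb H_m$ act in the same way. As $R$ acts faithfully on $\mathrm{Pol}$, the two actions coincide. ∎

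### 4.2. Convolution and translation functors

On the stack of triples $(F',F'',F)$ of filtrations of types $\lambda,\nu,\mu$, define
$$\mathcal K*\mathcal K'=p_{13*}(p_{12}^*\mathcal K\otimes p_{23}^*\mathcal K').$$
For $\mathcal K\in\mathrm{Sem}(\mathcal Y_{\lambda,\nu})$ define
$$T_{\mathcal K}=\mathrm{Hom}_{U_\lambda}(B_{\mathcal K},-):\mathcal H_{\lambda,\mu}\to\mathcal H_{\nu,\mu}.$$
If $B_{\mathcal K}=B(E)$, then $T_{\mathcal K}X$ is the $\nu$-component of $E^*\otimes X$. Thus the $T_{\mathcal K}$ are the projective functors of [BG], applied to the left action.

**Lemma 4.2.** *Convolution preserves $\mathrm{Sem}$, and there is a natural isomorphism $\langle T_{\mathcal K}X,\mathcal K'\rangle\cong\langle X,\mathcal K*\mathcal K'\rangle$.*

*Proof.* The stack of triples is the quotient by $P_\nu$ of a product of two partial flag varieties. On it, $p_{12}^*\mathcal K\otimes p_{23}^*\mathcal K'$ is an external product. So $\mathcal K*\mathcal K'$ is semisimple by the decomposition theorem.

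By the same theorem, the pushforwards of $\mathcal K$ and $\mathcal K'$ to $BP_\nu$ are sums of shifted constant sheaves. The Künneth formula therefore gives
$$H^\bullet(\mathcal K*\mathcal K')\cong H^\bullet\mathcal K\otimes_{Z_\nu}H^\bullet\mathcal K'.$$
This is even, so $\mathcal K*\mathcal K'\in\mathrm{Sem}$. Lemma 2.3 and Proposition 3.7 now give $B_{\mathcal K*\mathcal K'}\cong B_{\mathcal K}\otimes_{U_\nu}B_{\mathcal K'}$. The claim is then the tensor-Hom adjunction. ∎

### 4.3. The comparison theorem

*Proof of Theorem 1.2.* Subrepresentations of $F/F'$ of dimension $\psi'$ correspond to filtrations $F''$ of type $\nu$ with $F'\subset F''\subset F$. Consider the stack of such chains. Pull back $\mathcal G\boxtimes\mathcal F$ to it along $(F''/F',F/F'')$, and push forward to $\mathcal Y_{\lambda,\mu}$. By proper base change and the projection formula, both sides of (1) equal the resulting complex.

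Part (2) consists of Lemmas 4.1 and 4.2. Together with Theorem 1.1, these give
$$\langle D_{\mathcal G}\Gamma X,\mathcal F\rangle\cong\langle X,\Phi(\mathcal G\circ\mathcal F)\rangle\cong\langle X,\Phi\mathcal G*\Phi\mathcal F\rangle\cong\langle\Gamma T_{\Phi\mathcal G}X,\mathcal F\rangle.$$
Part (3) follows because the pairing is perfect. ∎

This accounts for every decomposition $\varphi=\psi+\psi'$. If $d_\mu-\psi$ is not of the form $d_\nu$, then there are no such chains, so $\Phi(\mathcal G\circ\mathcal F)=0$ and $D_{\mathcal G}\Gamma=0$.

**Example 4.3.** Let $\psi'=c[k]$, the function supported at $k$ with value $c$. Then $\nu$ is obtained from $\lambda$ by lowering $c$ entries from $k+\frac12$ to $k-\frac12$. Take $\mathcal G=\mathbb C$ on $\mathcal E_{\psi'}=B\mathrm{GL}_c$. We have $\mathcal C_{\lambda,\nu}=B(P_\lambda\cap P_\nu)$, so convolution with $\Phi\mathbb C$ is the push-pull functor of [DHXZ].

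Let $\epsilon\in\mathbb C[S_c]$ be the symmetrizer. On the associated graded of $\mathbb C[y]$, the element $s_l$ acts by $-\sigma_l$. Hence $\epsilon\mathbb C[y]$ has rank one over the symmetric polynomials, and $\epsilon\mathcal L_{\psi'}\cong\mathbb C$ in $\mathrm{Sem}$. By (3.3) and (3.7), $B_{\Phi\mathbb C}=B(\Lambda^cV)$.

Thus $T_{\Phi\mathbb C}$ is the translation functor from $(\lambda,\mu)$ to $(\nu,\mu)$. The functor $D_{\mathbb C}M=(M_{\psi,\psi'})^{S_c}$ lifts the partial Bernstein–Zelevinsky derivative ${}^kD$. No condition is imposed on the shape of $\varphi$ or on the position of $k$.

## 5. Comparison of extensions

We first note that the Ext groups below are unambiguous. Let $\mathfrak b$ be a centrally generated ideal of a noetherian ring, and let $N$ be a finitely generated module. By the Artin–Rees lemma, any submodule of $N$ killed by a power of $\mathfrak b$ injects into some $N/\mathfrak b^rN$. Consequently, Yoneda Ext groups between finitely generated $\mathfrak b$-power torsion modules can be computed among all finitely generated modules. The argument applies equally to $(\mathfrak g,K)$-modules, to $\mathbb H_m$-modules and to $R_{\mathcal U}$-modules.

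The next lemma is in the spirit of [Ka].

**Lemma 5.1.** *Restriction along $R\to R_{\mathcal O}$ preserves all Ext groups between right modules.*

*Proof.* We remove one point at a time. Let $j:\mathfrak m\to\mathcal U$ be a closed point, and put $\mathcal U'=\mathcal U\setminus\mathfrak m$. By (1.4), the kernel of $R_{\mathcal U}\to R_{\mathcal U'}$ is
$$I=\mathrm{Hom}^\bullet(\mathcal L|_{\mathcal U},j_*j^!\mathcal L).$$
The complex $j_*j^!\mathcal L$ is a sum of even shifts of $IC_{\mathfrak m}|_{\mathcal U}$. Hence $I$ is a sum of copies of $eR_{\mathcal U}$, where the idempotent $e$ projects onto such a summand of $\mathcal L|_{\mathcal U}$. This idempotent vanishes in $R_{\mathcal U'}$.

For an $R_{\mathcal U'}$-module $N$, it follows that $\mathrm{Ext}^d_{R_{\mathcal U}}(I,N)=0$ for all $d\ge0$. Therefore $\mathrm{Ext}^d_{R_{\mathcal U}}(R_{\mathcal U'},N)=0$ for $d>0$. So free resolutions over $R_{\mathcal U'}$ compute $\mathrm{Ext}_{R_{\mathcal U}}(-,N)$. ∎

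*Proof of Theorem 1.3.* Complete $\Phi\mathcal L$ to a generator of $\mathrm{Sem}(\mathcal Y)$. Then $X\mapsto\langle X,\Phi\mathcal L\rangle$ is truncation by an idempotent in an algebra finite over $S$. It identifies $\mathcal H_{\lambda,\mu}/\ker\Gamma$ with finite-dimensional right $R_{\mathcal C}$-modules. By Theorem 1.1, the functor in (1) is restriction along (3.1). By Theorem 1.1, (2.1) and Proposition 3.1, we also recover the formula of [CW]:
$$\Gamma\bar X_\xi=\bar X_{q\xi}\ \text{ if }\xi\in\mathcal C,\qquad\Gamma\bar X_\xi=0\ \text{ otherwise}. \tag{5.1}$$

(1) Suppose $\lambda$ and $\mu$ have no common entry. Then $R_{\mathcal C}=R_{\mathcal O}$ is a quotient of $R$. So restriction is fully faithful, and its image is closed under subquotients. By Lemma 5.1 it preserves Ext groups, and in particular its image is closed under extensions.

Conversely, suppose that restriction is full. We claim that every $R$-submodule $N'$ of a finite-dimensional $R_{\mathcal C}$-module $N$ is stable under $R_{\mathcal C}$. Take a simple $R$-submodule $L\subset N'$. By (5.1), $L$ is isomorphic to the restriction of a simple $R_{\mathcal C}$-module. By fullness, its inclusion in $N$ is $R_{\mathcal C}$-linear. The claim follows by induction, applied to $N/L$.

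Apply the claim to the image of $R$ in $R_{\mathcal C}/\mathfrak a^rR_{\mathcal C}$. This image contains $1$, so it is everything. As $r$ is arbitrary, (3.1) is surjective in each degree. By Proposition 3.2, $\lambda$ and $\mu$ have no common entry.

(2) By (5.1), $\Gamma$ is faithful exactly when $\mathcal C=\mathcal Y$. Every pair $(\lambda_i,\mu_j)$ with integral difference occurs in some point of $\mathcal Y$. So faithfulness means that no $\lambda_i-\mu_j$ is a negative integer. Now apply (1).

(3) Here $\varphi(a)=\#\{j:\mu_j+\frac12=a\}$, which is an arbitrary weight function of total size $n$. For $M\in\mathcal E$ put
$$F_a=\bigoplus_{k\ge0}M_{a-k}.$$
This is a filtration of type $\mu$, and composing arrows gives a natural surjection $F\to M$. We obtain a section $z:\mathcal E\to\mathcal C$ of $q$, which is a form of Zelevinsky's map [Ze]. Then $z^*:R_{\mathcal C}\to R$ is a left inverse of (3.1). So every $R$-module is restricted from $R_{\mathcal C}$. ∎

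**Example 5.2.** Let $X=\det^d$ with $d\ge1$, so that $(\lambda,\mu)=(\rho+d,\rho)$. Then $M(n,d)=\Gamma_{n,nd}X$ is the Speh module with $n$ segments, each of $d$ elements. Condition (1.3) holds exactly when $d\ge n$, whereas (1.1) requires $d>n$. For $d\ge n$, Theorem 1.3 identifies the self-extensions of $M(n,d)$ with $H^*(\mathfrak g,K)=H^*(\mathrm U(n))$.

By (3.3) and Schur–Weyl duality, $y_1$ acts on $M(n,d)$ by $n/2$, and $S_{nd}$ acts by the Specht module of the rectangle $(n^d)$. These data determine the module. Hence the automorphism $s_l\mapsto-s_l$, $y_l\mapsto\frac{n+d}2-y_l$ exchanges $M(n,d)$ and $M(d,n)$. For all $n,d\ge1$ we conclude that
$$\mathrm{Ext}^*_{\mathbb H_{nd}}\big(M(n,d),M(n,d)\big)\cong H^*\big(\mathrm U(\min(n,d)),\mathbb C\big).$$

## References

- [ABV] J. Adams, D. Barbasch, D. Vogan, *The Langlands classification and irreducible characters for real reductive groups*, Birkhäuser, 1992.
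- [Ac] P. Achar, *Perverse sheaves and applications to representation theory*, AMS, 2021.
- [AS] T. Arakawa, T. Suzuki, Duality between $\mathfrak{sl}_n(\mathbb C)$ and the degenerate affine Hecke algebra, *J. Algebra* 209 (1998).
- [BF] R. Bezrukavnikov, M. Finkelberg, Equivariant Satake category and Kostant–Whittaker reduction, *Mosc. Math. J.* 8 (2008).
- [BG] J. Bernstein, S. Gelfand, Tensor products of finite and infinite dimensional representations of semisimple Lie algebras, *Compositio Math.* 41 (1980).
- [BK1] J. Brundan, A. Kleshchev, Schur–Weyl duality for higher levels, *Selecta Math.* 14 (2008).
- [BK2] J. Brundan, A. Kleshchev, Blocks of cyclotomic Hecke algebras and Khovanov–Lauda algebras, *Invent. Math.* 178 (2009).
- [BLM] A. Beilinson, G. Lusztig, R. MacPherson, A geometric setting for the quantum deformation of $\mathrm{GL}_n$, *Duke Math. J.* 61 (1990).
- [Bo] A. Borel, Admissible representations of a semi-simple group over a local field with vectors fixed under an Iwahori subgroup, *Invent. Math.* 35 (1976).
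- [BT] L. Barchini, P. Trapa, Relating real and $p$-adic Kazhdan–Lusztig polynomials, arXiv:2402.17956.
- [CG] N. Chriss, V. Ginzburg, *Representation theory and complex geometry*, Birkhäuser, 1997.
- [CW] K. Y. Chan, K. D. Wong, On the Lefschetz principle for $\mathrm{GL}(n,\mathbb C)$ and $\mathrm{GL}(m,\mathbb Q_p)$, arXiv:2305.15766.
- [DHXZ] T. Deng, C. Huang, B. Xu, Q. Zhao, On a geometric comparison of representations of complex and $p$-adic $\mathrm{GL}_n$, arXiv:2504.15653.
- [DHXZ2] T. Deng, C. Huang, B. Xu, Q. Zhao, Relating Arthur packets of real unitary groups and $p$-adic symplectic and orthogonal groups, arXiv:2603.16314.
- [Fu] R. Fujita, Tilting modules of affine quasi-hereditary algebras, arXiv:1610.02621.
- [He] A. Henderson, Nilpotent orbits of linear and cyclic quivers and Kazhdan–Lusztig polynomials of type A, arXiv:math/0501054.
- [JMW] D. Juteau, C. Mautner, G. Williamson, Parity sheaves, *J. Amer. Math. Soc.* 27 (2014).
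- [JS] B. T. Jensen, X. Su, A geometric realisation of 0-Schur and 0-Hecke algebras, arXiv:1207.6769.
- [Ka] S. Kato, An algebraic study of extension algebras, *Amer. J. Math.* 139 (2017).
- [KhL] M. Khovanov, A. Lauda, A categorification of quantum $\mathfrak{sl}(n)$, *Quantum Topol.* 1 (2010).
- [KL] D. Kazhdan, G. Lusztig, Schubert varieties and Poincaré duality, *Proc. Sympos. Pure Math.* 36 (1980).
- [Kl] A. Kleshchev, *Linear and projective representations of symmetric groups*, Cambridge, 2005.
- [Ko1] B. Kostant, Lie group representations on polynomial rings, *Amer. J. Math.* 85 (1963).
- [Ko2] B. Kostant, On Whittaker vectors and representation theory, *Invent. Math.* 48 (1978).
- [Lu1] G. Lusztig, Affine Hecke algebras and their graded version, *J. Amer. Math. Soc.* 2 (1989).
- [Lu2] G. Lusztig, Canonical bases arising from quantized enveloping algebras, *J. Amer. Math. Soc.* 3 (1990).
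- [Lu3] G. Lusztig, Cuspidal local systems and graded Hecke algebras II, *CMS Conf. Proc.* 16 (1995).
- [Qa] M. S. Qadri, Non-tempered Ext branching laws for the $p$-adic general linear group, arXiv:2402.07423.
- [Ro] R. Rouquier, 2-Kac–Moody algebras, arXiv:0812.5023.
- [Sk] S. Skryabin, appendix to A. Premet, Special transverse slices and their enveloping algebras, *Adv. Math.* 170 (2002).
- [So1] W. Soergel, The combinatorics of Harish-Chandra bimodules, *J. Reine Angew. Math.* 429 (1992).
- [So2] W. Soergel, Langlands' philosophy and Koszul duality, in *Algebra – Representation Theory*, Kluwer, 2001.
- [Su] T. Suzuki, Rogawski's conjecture on the Jantzen filtration for the degenerate affine Hecke algebra of type A, *Represent. Theory* 2 (1998).
- [Vu] T. Vu, On the functor relating Harish-Chandra bimodules and Soergel bimodules, arXiv:2507.17067.
- [VV1] M. Varagnolo, E. Vasserot, On the decomposition matrices of the quantized Schur algebra, *Duke Math. J.* 100 (1999).
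- [VV2] M. Varagnolo, E. Vasserot, Canonical bases and KLR-algebras, *J. Reine Angew. Math.* 659 (2011).
- [We] B. Webster, Comparison of canonical bases for Schur and universal enveloping algebras, arXiv:1503.08734.
- [Ze] A. Zelevinsky, Two remarks on graded nilpotent classes, *Russian Math. Surveys* 40 (1985).
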